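\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand*{\eps}{\varepsilon}
\newcommand*{\E}{\mathbb{E}}
\renewcommand*{\ge}{\geqslant}
\renewcommand*{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[A short proof of the $\chi$-Ramsey bounds]{A short proof of the
\texorpdfstring{$\chi$}{chi}-Ramsey bounds for triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davies and Illingworth used Molloy's theorem to prove that $n$-vertex
triangle-free graphs can be coloured with $(2+o(1))\sqrt{n/\log n}$ colours,
and gave a companion bound in terms of the number of edges. We prove both
results from first principles, using only the AM--GM inequality, one union
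bound and greedy colouring.

By putting the colours in a random order, we obtain the same bounds for list
colouring. This avoids any theorem on colour-degrees and lowers the constant
for the list chromatic number from $4\sqrt2$ to $2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How many colours can be needed for a triangle-free graph with $n$ vertices, or
with $m$ edges? The question goes back to Erd\H{o}s~\cite{Erd67} and is closely
tied to the Ramsey number $R(3,t)$. Removing large independent sets one after
another, as proposed by Erd\H{o}s and Hajnal~\cite{EH85}, turns Shearer's bound
on the independence number~\cite{She83} into a colouring with
$(2\sqrt2+o(1))\sqrt{n/\log n}$ colours. Kim~\cite{Kim95} showed that this is the
right order of magnitude, and a construction of Hefty, Horn, King, and
Pfender~\cite{HHKP25} requires $(1-o(1))\sqrt{n/\log n}$ colours. For the edge
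problem the answer has order $m^{1/3}/(\log m)^{2/3}$, see~\cite{PT94,GT00}.

Davies and Illingworth~\cite{DI22} reduced the constant $2\sqrt2$ to $2$ and
sharpened the edge bound. They also showed that the list chromatic number obeys
bounds of the same order, as Cames van Batenburg, de Joannis de Verclos, Kang,
and Pirot~\cite{CdKP20} had conjectured. Their proofs rest on two substantial
results. For ordinary colouring they use Molloy's theorem~\cite{Mol19} that
$(1+o(1))\Delta/\log\Delta$ colours suffice for triangle-free graphs of maximum
degree $\Delta$. The shortest proof of this that we know is Martinsson's
version~\cite{Mar21} of an argument of Hurley and Pirot~\cite{HP21}. For list
colouring they use a colour-degree analogue due to Alon and Assadi~\cite{AA20}.

The purpose of this note is to show that neither result is needed. A single
calculation from the start of Molloy's proof is enough.

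\subsection{Definitions}

Logarithms are natural. We write $N(v)$ for the neighbourhood of a vertex $v$,
which in a triangle-free graph is an independent set, and $\Delta(G)$ for the
maximum degree of $G$.

Suppose that each vertex $v$ of $G$ has a finite list $L(v)$ of colours. A
\emph{partial $L$-colouring} either leaves $v$ \emph{blank} or gives it a colour
from $L(v)$, for each $v$, in such a way that no two adjacent vertices receive
the same colour. Adjacent vertices may both be blank. An \emph{$L$-colouring} is
a partial $L$-colouring without blank vertices. The \emph{list chromatic number}
$\chi_\ell(G)$ is the smallest $k$ for which lists of size $k$ always admit an
$L$-colouring. It is at least the chromatic number $\chi(G)$.

\subsection{Results}

Table~\ref{tab:constants} compares the constants we obtain with those
of~\cite{DI22}. As $108^{1/3}<243^{1/3}=3^{5/3}$, our first theorem contains the
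main theorem of that paper~\cite[Thm.~1]{DI22}.

\begin{table}[ht]
\centering
\caption{Leading constants in the upper bounds}\label{tab:constants}
\begin{tabular}{llll}
\toprule
Parameter & Growth rate & Constant in~\cite{DI22} & This note\\
\midrule
$\chi$ & $\sqrt{n/\log n}$ & $2$ & $2$\\
$\chi_\ell$ & $\sqrt{n/\log n}$ & $4\sqrt2\approx5.66$ & $2$\\
$\chi$ & $m^{1/3}/(\log m)^{2/3}$ & $3^{5/3}\approx6.24$
  & $108^{1/3}\approx4.76$\\
$\chi_\ell$ & $m^{1/3}/(\log m)^{2/3}$ & $12\cdot3^{2/3}\approx24.96$
  & $108^{1/3}\approx4.76$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{thm:chi}
Let $G$ be triangle-free. If $G$ has $n$ vertices, then
\[
  \chi(G)\le(2+o(1))\sqrt{n/\log n}\qquad\text{as }n\to\infty.
\]
If $G$ has at most $m$ edges, then
\[
  \chi(G)\le(108^{1/3}+o(1))\,m^{1/3}/(\log m)^{2/3}
  \qquad\text{as }m\to\infty.
\]
\end{theorem}

The proof quotes no earlier theorem on colouring or independent sets, and uses
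neither the local lemma nor a concentration inequality. With one more idea and
Hoeffding's inequality it extends to lists, strengthening~\cite[Thm.~2]{DI22}.

\begin{theorem}\label{thm:list}
Both bounds of Theorem~\ref{thm:chi} hold with $\chi_\ell(G)$ in place of
$\chi(G)$.
\end{theorem}

Davies and Illingworth pointed out that the constant $2$ for lists would follow
if the constant $8$ in the Alon--Assadi theorem could be lowered to $1+o(1)$.
Theorem~\ref{thm:list} reaches it unconditionally. Their bounds in terms of
genus~\cite[Cor.~3]{DI22} improve accordingly.

\begin{corollary}\label{cor:genus}
If a triangle-free graph $G$ embeds in a surface of orientable genus at most
$g$, or of non-orientable genus at most $2g$, then
$\chi_\ell(G)\le(432^{1/3}+o(1))\,g^{1/3}/(\log g)^{2/3}$ as $g\to\infty$.
\end{corollary}

\section{Proof Ideas and Tools}\label{sec:ideas}

We keep the basic dichotomy of~\cite{DI22}: either a large neighbourhood can
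serve as a colour class, or all degrees are small. The difficulty lies in the
second case. Molloy's theorem handles it for graphs of arbitrarily large order,
but in our problem the order is only polynomial in the number of colours. We can
therefore afford an additive error of $\log n$, and the following much easier
statement suffices.

\begin{lemma}\label{lem:small}
Let $k,t>0$ be real numbers and let $n,r$ be positive integers with
\begin{equation}\label{eq:r}
  r\ge te^{t+2}\qquad\text{and}\qquad r>\log n.
\end{equation}
If $H$ is a triangle-free graph on at most $n$ vertices and $\Delta(H)\le tk$,
then
\[
  \chi(H)\le\lceil k\rceil+r.
\]
More generally, $H$ has an $L$-colouring whenever there are disjoint sets of
colours $A$ and $B$ such that every list contains at least $k$ colours of $A$
and at least $r$ colours of $B$.
\end{lemma}

Its proof starts from a counting inequality. For fixed lists, let $Z(H)$ be the
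number of partial $L$-colourings of $H$, with $Z(H)=1$ if $H$ has no vertices.

\begin{lemma}\label{lem:count}
If $v$ is a vertex of a triangle-free graph $H$ and $|L(v)|=k\ge1$, then
$Z(H)\ge ke^{-\deg(v)/k}\,Z(H-v)$.
\end{lemma}

This inequality is not new. It is the first-moment part of Molloy's
coupon-collector lemma~\cite[Lem.~7]{Mol19}, which Bernshteyn, Brazelton, Cao,
and Kang~\cite{BBCK21} used in this way to count partial colourings. We include
its short proof.

The shortcut is in what comes next. Like Bernshteyn~\cite{Ber19}, we choose a
partial colouring uniformly at random. The probability that a set $S$ is entirely
blank is exactly $Z(H-S)/Z(H)$, and Lemma~\ref{lem:count} makes this
exponentially small in $|S|$. By a union bound we may assume that every vertex
has few blank neighbours, and then a few spare colours finish the job greedily.

In particular, we never have to show that a vertex is likely to retain many
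available colours. That is the step for which~\cite{Mol19,Ber19,BBCK21} need
negative correlation and concentration, followed by entropy compression, the
local lemma or Rosenfeld's counting method. The proofs in~\cite{HP21,Mar21} also
compare counts before and after deleting a vertex, but they count complete
colourings. They therefore need an induction to show that short lists are rare,
and must treat the neighbours with short lists separately within the
coupon-collector calculation. Neither step arises here.

The additive form of Lemma~\ref{lem:small} simplifies the rest of the argument
too. One choice of $t$ and $r$ serves for every subgraph of $G$, so the induction
in~\cite{DI22}, which carries an error function with conditions on two
derivatives, becomes the sum $t+2t+\dots+kt$.

For lists, the obstacle is that the vertices of a large independent set $I$ need
not share a colour. Suppose, however, that the lists have size $k$ and that there
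are $N$ colours in all. A random colour can be given to a $k/N$ fraction of $I$
on average, and discarding it shortens each list by $k/N$ on average. So we
colour $|I|$ vertices per unit of list size, just as in ordinary colouring.
Random assignments of colours to independent sets, and random partitions of the
colours, are standard devices (see~\cite[Sec.~6]{CdKP20}). Here we reveal the
colours one at a time and choose $I$ afresh before each is revealed.

\section{The Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Fix a partial colouring $\sigma$ of $H-v-N(v)$. For $u\in N(v)$, let $A_u$ be the
set of colours in $L(u)$ that $\sigma$ gives to no neighbour of $u$, and let
$a_u=|A_u|$. Since $N(v)$ is independent, $\sigma$ has exactly
$P=\prod_{u\in N(v)}(a_u+1)$ extensions to $H-v$. For $c\in L(v)$, it has exactly
$p_cP$ extensions to $H$ in which $v$ has colour $c$, where
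\[
  p_c=\prod_{u\in N(v)\,:\,c\in A_u}\frac{a_u}{a_u+1}.
\]
Each $u$ appears in at most $a_u$ of these products, and $(a/(a+1))^a\ge1/e$ for
$a\ge1$. Hence $\prod_{c}p_c\ge e^{-\deg(v)}$, and the AM--GM inequality gives
$\sum_c p_c\ge ke^{-\deg(v)/k}$. Multiply by $P$ and sum over $\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
We prove the statement about lists, which implies the bound on $\chi(H)$.
Rounding up, we may assume that $k$ is an integer. Select $k$ colours of $A$ from
each list and take a uniformly random partial colouring from these shorter
lists. For $S\subseteq V(H)$, applying Lemma~\ref{lem:count} as the vertices of
$S$ are deleted one by one gives
\[
  \Pr(\text{all of $S$ is blank})=\frac{Z(H-S)}{Z(H)}
  \le\Bigl(\frac{e^t}{k}\Bigr)^{|S|}.
\]
Each neighbourhood has at most $(tk)^r/r!\le(etk/r)^r$ subsets of size $r$. So
the probability that some vertex has $r$ or more blank neighbours is at most
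\[
  n\Bigl(\frac{etk}{r}\cdot\frac{e^t}{k}\Bigr)^r\le ne^{-r}<1.
\]
Take a partial colouring in which every vertex has fewer than $r$ blank
neighbours, and colour its blank vertices greedily with colours from $B$.
\end{proof}

For the edge bounds we split the vertices by degree, as Gimbel and
Thomassen~\cite{GT00} do, in the following form.

\begin{lemma}\label{lem:split}
Let $D>0$. If no independent set of a triangle-free graph $H$ meets more than
$D^2$ edges, then $V(H)$ can be split into two parts, each inducing a graph of
maximum degree at most $D$.
\end{lemma}

\begin{proof}
The independent set $N(v)$ meets $\sum_{u\in N(v)}\deg(u)$ edges, so each vertex
$v$ has at most $D$ neighbours of degree greater than $D$. Let one part consist
of the vertices of degree greater than $D$, and the other of the rest.
\end{proof}

We now fix the parameters for both theorems. For the vertex bound put
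\[
  t=\tfrac12\log n-3\log\log n,\qquad
  K=\sqrt{\frac{2n}{t}}\sim2\sqrt{\frac{n}{\log n}}.
\]
For the edge bound discard isolated vertices, so that $G$ has at most $n=2m$
vertices, and put
\[
  t=\tfrac13\log m-3\log\log m,\qquad
  K=\Bigl(\frac{12m}{t^2}\Bigr)^{1/3}\sim\frac{(108m)^{1/3}}{(\log m)^{2/3}}.
\]
In each case let $r=\lceil te^{t+2}\rceil$. This has order $n^{1/2}/(\log n)^2$ or
$m^{1/3}/(\log m)^2$ respectively. Thus $r=o(K)$, and~\eqref{eq:r} holds once $n$
is large, as we assume from now on.

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
For the vertex bound, let $k=\chi(G)-r-1$. It is enough to show that $k\le K$, and
we may assume that $k\ge1$. Put $G_k=G$ and, for $j=k,\dots,1$, obtain $G_{j-1}$
from $G_j$ by deleting a largest independent set. Each deletion lowers the
chromatic number by at most one, so $\chi(G_j)>j+r$. By Lemma~\ref{lem:small},
$G_j$ has a neighbourhood, and hence an independent set, of size greater than
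$tj$. Therefore
\[
  n\ge\sum_{j=1}^k tj\ge\frac{tk^2}{2},
\]
which says that $k\le K$.

For the edge bound, let $k=\chi(G)-2r-2$ and proceed in the same way, but always
delete an independent set that meets as many edges as possible. Now
$\chi(G_j)\ge j+2r+2>2(\lceil j/2\rceil+r)$. By Lemma~\ref{lem:small}, $G_j$ cannot
be split into two parts of maximum degree at most $tj/2$. By
Lemma~\ref{lem:split}, the set deleted from $G_j$ meets more than $(tj/2)^2$ of
its edges. Therefore
\[
  m\ge\sum_{j=1}^k\Bigl(\frac{tj}{2}\Bigr)^2\ge\frac{t^2k^3}{12},
\]
and again $k\le K$.
\end{proof}

For Theorem~\ref{thm:list} we need the usual tail bound for sampling without
replacement.

\begin{theorem}[{Hoeffding~\cite[Thm.~1 and Sec.~6]{Hoe63}}]\label{thm:hoeffding}
Let $X$ be the size of the intersection of a uniformly random $k$-element subset
of $\{1,\dots,N\}$ with a fixed $b$-element subset. Then
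$\Pr(X\le kb/N-r)\le e^{-2r^2/k}$ for all $r>0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
We treat the two bounds together. Let $(p,s)=(1,n)$ for the vertex bound and
$(p,s)=(2,m)$ for the edge bound, so that in both cases
\begin{equation}\label{eq:K}
  s=\Bigl(\frac tp\Bigr)^p\frac{K^{p+1}}{p+1}.
\end{equation}
The \emph{weight} of a vertex in a graph is $1$ if $p=1$ and is its degree if
$p=2$. The total weight of an independent set is then the number of vertices,
respectively edges, lost by deleting it.

Fix $\eps\in(0,1/2)$, let $s$ be large, and put $k=\lceil(1+\eps)K\rceil$. Suppose
for a contradiction that $G$ has lists of size $k$ but no $L$-colouring. Let
$c_1,\dots,c_N$ be a uniformly random ordering of the colours that occur in the
lists. Note that $k\le N\le nk$, and write $\delta=k/N\le1$.

A \emph{block} is a set of consecutive colours in the ordering. Call the ordering
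\emph{balanced} if $|L(v)\cap J|\ge\delta|J|-r$ for every vertex $v$ and block
$J$. As $r^2/k=s^{1/(p+1)-o(1)}$, Theorem~\ref{thm:hoeffding} shows that the
ordering is balanced with probability at least $1-nN^2e^{-2r^2/k}=1-o(1)$.
A balanced ordering has the following property.
\begin{itemize}
\item[$(*)$] If $J$ is a block with $\delta|J|>4r$, then every subgraph of $G$ of
maximum degree at most $t(\delta|J|-4r)$ has an $L$-colouring using only colours
of $J$.
\end{itemize}
Indeed, let $B$ consist of the first $\lceil2r/\delta\rceil$ colours of $J$, and
let $A=J\setminus B$. Every list has at least $r$ colours in $B$ and at least
$\delta|J|-3r-1\ge\delta|J|-4r$ colours in $A$, so Lemma~\ref{lem:small} applies.

Whether or not the ordering is balanced, run the following process from $G_N=G$.
For $i=N,\dots,1$, let $I_i$ be an independent set of maximum weight in $G_i$,
with ties broken by a fixed rule. Give the colour $c_i$ to each vertex of $I_i$
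whose list contains it, and delete these vertices to form $G_{i-1}$. Let $w_i$
denote weight in $G_i$, and let $X_i$ be the total $w_i$-weight of the deleted
vertices. Then $\sum_iX_i\le s$.

Consider a step $i\ge\eps N$, and let $C_i=\{c_1,\dots,c_i\}$. Since
$\delta i\ge\eps k$ and $r=o(k)$, we have
\[
  D_i:=t\bigl(\delta\lfloor i/p\rfloor-4r\bigr)=(1-o(1))\,t\delta i/p
\]
uniformly in $i$. The graph $G_i$ has no $L$-colouring using only colours of
$C_i$, as this would complete an $L$-colouring of $G$. But $C_i$ contains $p$
disjoint blocks of size $\lfloor i/p\rfloor$. So if the ordering is balanced, then
by $(*)$ we cannot split $G_i$ into $p$ parts of maximum degree at most $D_i$. In
that case $I_i$ has weight greater than $D_i^p$: for $p=1$ because neighbourhoods
are independent, and for $p=2$ by Lemma~\ref{lem:split}.

The colours $c_{i+1},\dots,c_N$ determine $G_i$, $I_i$ and $C_i$, and conditional
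on them $c_i$ is uniform in $C_i$. Hence
\[
  \E X_i=\E\Biggl[\,\sum_{v\in I_i}w_i(v)\frac{|L(v)\cap C_i|}{i}\Biggr].
\]
The sum in brackets is non-negative for every ordering, and is at least
$D_i^p(\delta i-r)/i$ for every balanced ordering. It follows that
$\E X_i\ge(1-o(1))\,\delta\,(t\delta i/p)^p$, uniformly in $i\ge\eps N$. Summing
over these $i$ and using $\delta N=k$ and~\eqref{eq:K}, we obtain
\begin{align*}
  s&\ge(1-o(1))\Bigl(\frac tp\Bigr)^p\delta^{p+1}\int_{\eps N}^Nx^p\,dx\\
   &\ge(1-o(1))(1-\eps^{p+1})(1+\eps)^{p+1}s.
\end{align*}
This is a contradiction for large $s$, because
$(1-\eps^{p+1})(1+\eps)^{p+1}\ge(1-\eps^2)(1+\eps)>1$. Thus
$\chi_\ell(G)\le\lceil(1+\eps)K\rceil$, and $\eps$ was arbitrary.
\end{proof}

The passage from edges to genus is the argument of~\cite{GT00,DI22}.

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
Repeatedly delete vertices of degree less than $g^{1/4}$. These can be coloured
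greedily at the end, in reverse order. If a remaining component has $n$ vertices
and $m$ edges, then $n\le2m/g^{1/4}$, while Euler's formula for triangle-free
graphs gives $m\le2n+4g$. So $m\le(4+o(1))g$, and Theorem~\ref{thm:list} applies.
\end{proof}

\section{Related research and open problems}\label{sec:further}

\subsection{Graphs of small order}

With $t=\log\Delta-3\log\log\Delta$, Lemma~\ref{lem:small} gives Molloy's bound on
the chromatic number whenever $\log n=o(\Delta/\log\Delta)$. It does not give his
theorem for graphs of unrestricted order. Small order is also exploited by
Brada\v{c}, Fox, Steiner, Sudakov, and Zhang~\cite{BFSSZ26}. By a different
method they show, for some constant $c>0$, that $d$-degenerate triangle-free
graphs on $n\le2^{cd}$ vertices have chromatic number $O(d/\log(d/\log n))$. Their
degree hypothesis is weaker than ours, but their statement does not supply the
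leading constant that Theorem~\ref{thm:chi} requires.

\subsection{Fractional colouring}

Martinsson and Steiner~\cite{MS25} proved the two bounds of Theorem~\ref{thm:chi}
for the fractional chromatic number with the smaller constants $\sqrt2$ and
$18^{1/3}$. Their proof of the edge bound also weights vertices by degree. That
bound yields independent sets meeting more edges than ours do, so the constant
$108^{1/3}$ can be lowered at the price of quoting their theorem. We do not know
whether the constant $\sqrt2$ can be reached for $\chi$ or $\chi_\ell$.

\subsection{List colouring}

Our upper bounds for $\chi$ and $\chi_\ell$ coincide, which suggests a question
about the true extremal values. Among $n$-vertex triangle-free graphs, is the
largest list chromatic number asymptotically equal to the largest chromatic
number?

\begin{thebibliography}{99}

\bibitem{AA20}
N.~Alon and S.~Assadi.
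Palette sparsification beyond $(\Delta+1)$ vertex coloring.
In \emph{APPROX/RANDOM 2020}, LIPIcs 176, 6:1--6:22, 2020.

\bibitem{Ber19}
A.~Bernshteyn.
The Johansson--Molloy theorem for DP-coloring.
\emph{Random Structures Algorithms}, 54(4):653--664, 2019.

\bibitem{BBCK21}
A.~Bernshteyn, T.~Brazelton, R.~Cao, and A.~Kang.
Counting colorings of triangle-free graphs.
2021, arXiv:2109.13376.

\bibitem{BFSSZ26}
D.~Brada\v{c}, J.~Fox, R.~Steiner, B.~Sudakov, and S.~Zhang.
Coloring small locally sparse degenerate graphs and related problems.
2026, arXiv:2601.15245.

\bibitem{CdKP20}
W.~Cames van Batenburg, R.~de Joannis de Verclos, R.~J. Kang, and F.~Pirot.
Bipartite induced density in triangle-free graphs.
\emph{Electron. J. Combin.}, 27(2):P2.34, 2020.

\bibitem{DI22}
E.~Davies and F.~Illingworth.
The $\chi$-Ramsey problem for triangle-free graphs.
2021, arXiv:2107.12288.

\bibitem{Erd67}
P.~Erd\H{o}s.
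Some remarks on chromatic graphs.
\emph{Colloq. Math.}, 16:253--256, 1967.

\bibitem{EH85}
P.~Erd\H{o}s and A.~Hajnal.
Chromatic number of finite and infinite graphs and hypergraphs.
\emph{Discrete Math.}, 53:281--285, 1985.

\bibitem{GT00}
J.~Gimbel and C.~Thomassen.
Coloring triangle-free graphs with fixed size.
\emph{Discrete Math.}, 219:275--277, 2000.

\bibitem{HHKP25}
Z.~Hefty, P.~Horn, D.~King, and F.~Pfender.
Improving $R(3,k)$ in just two bites.
Preprint, 2025.

\bibitem{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{HP21}
E.~Hurley and F.~Pirot.
Colouring locally sparse graphs with the first moment method.
2021, arXiv:2109.15215.

\bibitem{Kim95}
J.~H. Kim.
The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$.
\emph{Random Structures Algorithms}, 7(3):173--207, 1995.

\bibitem{Mar21}
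A.~Martinsson.
A simplified proof of the Johansson--Molloy theorem using the Rosenfeld counting
method.
2021, arXiv:2111.06214.

\bibitem{MS25}
A.~Martinsson and R.~Steiner.
Local Shearer bound.
2025, arXiv:2501.00567.

\bibitem{Mol19}
M.~Molloy.
The list chromatic number of graphs with small clique number.
\emph{J. Combin. Theory Ser. B}, 134:264--284, 2019.

\bibitem{PT94}
S.~Poljak and Z.~Tuza.
Bipartite subgraphs of triangle-free graphs.
\emph{SIAM J. Discrete Math.}, 7(2):307--313, 1994.

\bibitem{She83}
J.~B. Shearer.
A note on the independence number of triangle-free graphs.
\emph{Discrete Math.}, 46(1):83--87, 1983.

\end{thebibliography}
\end{document}
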